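\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of the generalized Edgeworth expansion]{A short proof of the generalized Edgeworth expansion for bounded integer valued summands.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Dolgopyat and Hafouta which expands, to every order, the local probabilities of a sum of independent uniformly bounded integer valued random variables. The main step is an elementary inequality: in a complex disc of fixed radius around any resonant point, the characteristic function is dominated by the characteristic function around zero. The theorem then follows from Cauchy's estimates and Fourier inversion. The proof gives a closed formula for all the coefficients, and a constant of optimal order in the quantitative Prokhorov condition. As an application we rederive the necessary and sufficient condition for the classical Edgeworth expansion.
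\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}\label{ScIntro}
Let $K$ be a positive integer, and consider independent random variables $X_1,X_2,\dots$ with values in $\bbZ\cap[-K,K]$. Write $S_N=\sum_{n=1}^NX_n$ and $V_N=\sig_N^2=\Var(S_N)$, and suppose that $V_N\to\infty$. We use the notation
\[
W_N=\frac{S_N-\bbE S_N}{\sig_N},\qquad k_N=\frac{k-\bbE S_N}{\sig_N},\qquad
\fg(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}.
\]

Although $W_N$ is always asymptotically normal, the local limit theorem $\bbP(S_N=k)=\sig_N^{-1}\fg(k_N)+o(\sig_N^{-1})$ can fail, since $S_N$ may favor certain residue classes. Prokhorov \cite{Prok} proved that it holds, and survives any change of finitely many summands, exactly when
\begin{equation}\label{DefM}
M_N:=\min_{2\leq m\leq 2K}\ \sum_{n=1}^N\Big(1-\max_j\bbP(X_n\equiv j \bmod m)\Big)
\end{equation}
tends to infinity. For unbounded summands see \cite{Roz, Mu} and the survey \cite{SW}.

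One says that $S_N$ has a classical \emph{Edgeworth expansion of order $r$} if, uniformly in $k\in\bbZ$,
\begin{equation}\label{EdgeDef}
\bbP(S_N=k)=\sum_{b=1}^r\frac{P_{b,N}(k_N)}{\sig_N^b}\,\fg(k_N)+o(\sig_N^{-r})
\end{equation}
for some polynomials $P_{b,N}$ whose degrees and coefficients stay bounded as $N\to\infty$. The identically distributed case is treated in \cite{Ess} and \cite[Chapter VII]{Pet}. The present setting was settled by Dolgopyat and Hafouta \cite{DH}, who later extended their expansions to Markov chains \cite{DH2}. Two of their results are as follows.

\begin{theorem}\label{ThProkh}
If $M_N\geq rK^2\ln V_N$ for all large $N$, then \eqref{EdgeDef} holds.
\end{theorem}

This is \cite[Theorem 1.4]{DH} with a smaller constant: the one in \cite[Remark 3.6]{DH} has order $rK^5$. Example \ref{ExSharp} shows that for $r\geq2$ the order $rK^2$ cannot be improved.

Following \cite{DH}, a point of $\bbT=\bbR/2\pi\bbZ$ is called \emph{resonant} if it equals $2\pi l/m$ for some integers $l$ and $1\leq m\leq 2K$. Let $\cR_0$ be the set of such points and let $\cR=\cR_0\setminus\{0\}$.

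\begin{theorem}[{\cite[Theorem 1.5]{DH}}]\label{ThChar}
The expansion \eqref{EdgeDef} holds if and only if
\[
\bbE\big(e^{itS_N}W_N^\ell\big)=o(\sig_N^{1-r})\quad\text{for all }t\in\cR\text{ and }0\leq\ell<r.
\]
\end{theorem}

Behind both statements is the main theorem of \cite{DH}, which says that expansions of all orders always exist once periodic functions of $k$ are allowed as factors. The purpose of this paper is to give a simpler proof of that theorem. It is stated in Section \ref{ScMain} and proved in Sections \ref{ScChar} and \ref{ScProof}, using only Fourier inversion and Cauchy's estimates. The remaining sections contain applications and are not needed for the proof.

\section{Main result}\label{ScMain}
From now on we disregard the finitely many $N$ for which $\sig_N<1$. Let $J$ be the least common multiple of $1,2,\dots,2K$.

\begin{theorem}[{cf. \cite[Theorem 2.1]{DH}}]\label{ThMain}
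There are polynomials $P_{a,b,N}$, $0\leq a<J$, $b\geq1$, of degree at most $3b-1$ and with coefficients bounded in terms of $K$ and $b$ only, such that for every $r\geq1$
\begin{equation}\label{MainExp}
\bbP(S_N=k)=\sum_{a=0}^{J-1}\sum_{b=1}^r\frac{P_{a,b,N}(k_N)}{\sig_N^b}\,\fg(k_N)\,e^{2\pi iak/J}+O(\sig_N^{-r-1})
\end{equation}
for all $k\in\bbZ$, where the implied constant depends only on $K$ and $r$.

In addition, $P_{0,1,N}\equiv1$, and for $a\neq0$ the coefficients of $P_{a,b,N}$ are $O(e^{-M_N/(2K^2)})$. If $M_N\geq rK^2\ln V_N$, then \eqref{MainExp} remains true with $P_{a,b,N}$ replaced by $0$ for all $a\neq0$.
\end{theorem}

The last assertion contains Theorem \ref{ThProkh}. In \cite[Theorem 2.1]{DH} the summands in \eqref{DefM} are replaced by the probabilities of the second most likely residues. This can only decrease $M_N$, so Theorem \ref{ThMain} covers that version as well.

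The expansion we obtain is explicit. Define the Hermite polynomials by $e^{zx-z^2/2}=\sum_{j\geq0}H_j(x)z^j/j!$, and set
\begin{equation}\label{DefC}
c_j(t)=c_{j,N}(t)=\frac1{j!}\,\bbE\big(e^{itS_N}H_j(W_N)\big).
\end{equation}
We will show that
\begin{equation}\label{GC}
\bbP(S_N=k)=\frac{\fg(k_N)}{\sig_N}\sum_{t\in\cR_0}e^{-itk}\sum_{j<3r}c_j(t)H_j(k_N)+O(\sig_N^{-r-1})
\end{equation}
and that $c_j(t)=O(\sig_N^{-j/3})$. Formula \eqref{MainExp} is \eqref{GC} with the indices $j$ grouped in threes.

\begin{remark}
The proof in \cite[Sections 3 and 4]{DH} expands the logarithm of the characteristic function at each resonant point $t$. Since $\bbE e^{itX_n}$ may vanish, this requires distinguishing large and small values of $M_N$ and, in the latter case, removing $O(\ln V_N)$ exceptional summands. The exceptional and the remaining summands are expanded separately, the result is re-expanded around the mean and variance of the full sum, and a further argument bounds the coefficients. The proof in \cite{DH2} also isolates exceptional summands, and conditions on them.

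We take no logarithms and never divide by $\bbE e^{itX_n}$. All we need is an upper bound for an entire function (Lemma \ref{LmKey}), and zeros are harmless for upper bounds. So none of the above steps occurs. The point $0$ and the non-resonant intervals need no separate treatment either.
\end{remark}

\begin{remark}
Several ingredients are known. The resonant points and the comparison of $t$ with $0$ are taken from \cite{DH}; the splitting \eqref{Cov} appears, moment by moment, in the proof of \cite[Lemma 4.2]{DH}. Inequality \eqref{Symm} is the standard symmetrization bound, see \cite{Roz, Mu}. The term $t=0$ in \eqref{GC} is the Gram--Charlier series, whose relation to the Edgeworth series is explained in \cite[Chapter 17]{Cr}. Dividing by the Gaussian transform and working at the scale $\sig_N^{1/3}$ is familiar from mod-Gaussian convergence \cite{JKN, FMN}, and similar quotients are expanded in Poisson approximation \cite{BKN, ZH}. What we add is the domination \eqref{Dom} in a complex disc, and the observation that it reduces the theorem to Cauchy's estimates.
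\end{remark}

\section{Estimates of the characteristic function.}\label{ScChar}
Let $v_n=\Var(X_n)$, $\phi_n(s)=\bbE e^{isX_n}$ and $\Phi_N=\prod_{n\leq N}\phi_n$. Let $X_n'$ be an independent copy of $X_n$, and put
\[
p_n(t)=\bbP\big(e^{itX_n}\neq e^{itX_n'}\big).
\]
If $t=2\pi l/m\in\cR$ with $l/m$ in lowest terms, then $2\leq m\leq2K$ and
\[
p_n(t)=1-\sum_{j=0}^{m-1}\bbP(X_n\equiv j\bmod m)^2\geq1-\max_j\bbP(X_n\equiv j\bmod m).
\]
Therefore
\begin{equation}\label{SumP}
\sum_{n=1}^Np_n(t)\geq M_N,\qquad t\in\cR.
\end{equation}

\subsection{Real arguments.}
\begin{lemma}\label{LmReal}
(a) $|\Phi_N(s)|\leq\exp\big(-V_N\dist(s,\cR_0)^2/5\big)$ for all $s\in\bbT$.

(b) $|\phi_n(t)|\leq1-p_n(t)/K^2$ for all $t\in\cR$.
\end{lemma}

\begin{proof}
Let $D=X_n-X_n'$ and $\|x\|=\dist(x,2\pi\bbZ)$. We have $|\phi_n(s)|^2=1-2\,\bbE\sin^2(sD/2)$ and $|\sin(x/2)|\geq\|x\|/\pi$. Since $\sqrt{1-2y}\leq1-y$,
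\begin{equation}\label{Symm}
|\phi_n(s)|\leq1-\pi^{-2}\,\bbE\|sD\|^2.
\end{equation}

If $D\neq0$ then every multiple of $2\pi/D$ is resonant, because $|D|\leq2K$. Hence $\|sD\|\geq|D|\dist(s,\cR_0)$. As $\bbE D^2=2v_n$ and $\pi^2<10$, we get $|\phi_n(s)|\leq\exp(-v_n\dist(s,\cR_0)^2/5)$, which proves (a).

If $t=2\pi l/m$ with $m\leq 2K$ and $e^{itD}\neq1$, then $\|tD\|\geq2\pi/m\geq\pi/K$. This proves (b).
\end{proof}

\subsection{Complex neighborhoods of resonant points.}
The numbers \eqref{DefC} are the Taylor coefficients of the entire function
\[
F_t(z)=\bbE\big(e^{itS_N}e^{zW_N-z^2/2}\big)=\sum_{j\geq0}c_j(t)z^j.
\]

\begin{lemma}\label{LmKey}
Let $\del=1/(48K^3)$. For all complex $z$ with $|z|\leq\del\sig_N$,
\begin{align}
0<|F_0(z)|&\leq e^{2K|z|^3/\sig_N},\label{Zero}\\
|F_t(z)|&\leq e^{-M_N/(2K^2)}\,|F_0(z)|,\qquad t\in\cR.\label{Dom}
\end{align}
\end{lemma}

\begin{proof}
Put $w=z/\sig_N$ and $Y_n=w(X_n-\bbE X_n)-v_nw^2/2$. By independence,
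\[
F_t(z)=\prod_{n=1}^N\bbE\big(e^{itX_n}e^{Y_n}\big).
\]
Since $|X_n-\bbE X_n|\leq2K$ and $v_n|w|\leq K^2\del\leq1$, we have $|Y_n|\leq3K|w|\leq1/(16K^2)$. Thus
\begin{equation}\label{Small}
|e^{Y_n}-1|\leq\frac1{8K^2},\qquad\text{and in particular}\qquad|\bbE e^{Y_n}|\geq\frac12.
\end{equation}

Next, $\bbE(Y_n+Y_n^2/2)=v_n^2w^4/8$ and $\bbE|Y_n|^2=v_n|w|^2+v_n^2|w|^4/4\leq2v_n|w|^2$. Using $|e^y-1-y-y^2/2|\leq|y|^3/4$ for $|y|\leq1$, we obtain
\begin{equation}\label{Cubic}
|\bbE e^{Y_n}-1|\leq\frac{v_n^2|w|^4}8+\frac{3K|w|}4\cdot2v_n|w|^2\leq2Kv_n|w|^3.
\end{equation}
So $\frac12\leq|\bbE e^{Y_n}|\leq\exp(2Kv_n|w|^3)$, and the product over $n$ gives \eqref{Zero}.

Finally, since $X_n'$ is independent of $Y_n$,
\begin{equation}\label{Cov}
\bbE\big(e^{itX_n}e^{Y_n}\big)=\phi_n(t)\,\bbE e^{Y_n}+\bbE\Big[\big(e^{itX_n}-e^{itX_n'}\big)\big(e^{Y_n}-1\big)\Big].
\end{equation}
The expression in square brackets vanishes outside an event of probability $p_n(t)$. By \eqref{Small}, its expectation has modulus at most
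\[
\frac{2p_n(t)}{8K^2}\leq\frac{p_n(t)}{2K^2}\,|\bbE e^{Y_n}|.
\]
Applying Lemma \ref{LmReal}(b) to the first term of \eqref{Cov}, we conclude that
\[
\big|\bbE\big(e^{itX_n}e^{Y_n}\big)\big|\leq\Big(1-\frac{p_n(t)}{2K^2}\Big)|\bbE e^{Y_n}|.
\]
Multiplying over $n$ and using \eqref{SumP} yields \eqref{Dom}.
\end{proof}

\section{Trigonometric expansions: Proof of Theorem \ref{ThMain}}\label{ScProof}
\subsection{The contribution of a resonant point.}
Let $\rho=\del\sig_N^{1/3}$, so that $\rho\leq\del\sig_N$. By \eqref{Zero}, $|F_0(z)|\leq e^{2K\del^3}\leq2$ for $|z|\leq\rho$. Together with \eqref{Dom}, Cauchy's estimates give
\begin{equation}\label{Cauchy}
|c_j(0)|\leq2\rho^{-j},\qquad|c_j(t)|\leq2e^{-M_N/(2K^2)}\rho^{-j}\quad(t\in\cR).
\end{equation}

Cut $\bbT$ at the midpoints between consecutive resonant points. The arc containing $t\in\cR_0$ has the form $t+U_t$, where $U_t$ is an interval on which $\dist(t+h,\cR_0)=|h|$. Distinct resonant points are at least $2\pi/(2K)^2$ apart, so $U_t\supset[-\del,\del]$. In the inversion formula $2\pi\bbP(S_N=k)=\int_\bbT e^{-isk}\Phi_N(s)\,ds$, substitute $s=t+u/\sig_N$ on each arc. This gives
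\begin{equation}\label{Inv}
\bbP(S_N=k)=\sum_{t\in\cR_0}\frac{e^{-itk}}{2\pi\sig_N}\int_\bbR e^{-iuk_N}\psi_t(u)\,du,
\end{equation}
where
\[
\psi_t(u)=\bbE\big(e^{itS_N}e^{iuW_N}\big)=e^{-u^2/2}F_t(iu)\quad\text{if }u/\sig_N\in U_t,
\]
and $\psi_t(u)=0$ otherwise. By Lemma \ref{LmReal}(a), $|\psi_t(u)|\leq e^{-u^2/5}$ for all $u$.

We claim that for all $t\in\cR_0$ and $u\in\bbR$, with $y=2|u|/\rho$,
\begin{equation}\label{Approx}
\Big|\psi_t(u)-e^{-u^2/2}\sum_{j<3r}c_j(t)(iu)^j\Big|\leq5y^{3r}e^{-u^2/5}.
\end{equation}
Indeed, $|c_j(t)u^j|\leq2^{1-j}y^j$ by \eqref{Cauchy}. If $y\leq1$, then $u/\sig_N\in U_t$, so the left hand side is at most
\[
e^{-u^2/2}\sum_{j\geq3r}2^{1-j}y^j\leq4y^{3r}e^{-u^2/2}.
\]
If $y>1$, we bound the two terms separately and get at most
\[
e^{-u^2/5}+e^{-u^2/2}\sum_{j<3r}2^{1-j}y^j\leq5y^{3r}e^{-u^2/5}.
\]

Since $y^{3r}=(2|u|/\del)^{3r}\sig_N^{-r}$, the integral over $\bbR$ of the right hand side of \eqref{Approx} equals $C\sig_N^{-r}$, where $C$ depends only on $K$ and $r$. Inserting \eqref{Approx} into \eqref{Inv} and using
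\[
\frac1{2\pi}\int_\bbR e^{-iux}(iu)^je^{-u^2/2}\,du=(-1)^j\fg^{(j)}(x)=H_j(x)\fg(x),
\]
we obtain \eqref{GC}.

\subsection{Completing the proof.}
Every resonant point equals $t_a:=-2\pi a/J$ for exactly one $a\in\{0,\dots,J-1\}$. Define
\[
P_{a,b,N}=\sig_N^{b-1}\sum_{j=3b-3}^{3b-1}c_j(t_a)H_j\quad\text{if }t_a\in\cR_0,
\]
and $P_{a,b,N}=0$ otherwise. These polynomials do not depend on $r$, have degree at most $3b-1$, and turn \eqref{GC} into \eqref{MainExp}.

For $j\geq3b-3$ we have $\sig_N^{b-1}\rho^{-j}\leq\del^{-j}$. Hence \eqref{Cauchy} bounds the coefficients of $P_{a,b,N}$ in terms of $K$ and $b$, with the additional factor $e^{-M_N/(2K^2)}$ when $a\neq0$. Since $\bbE W_N=0$ and $\bbE W_N^2=1$, we have $c_0(0)=1$ and $c_1(0)=c_2(0)=0$, that is, $P_{0,1,N}\equiv1$.

If $M_N\geq rK^2\ln V_N$, then $e^{-M_N/(2K^2)}\leq\sig_N^{-r}$. The functions $x^j\fg(x)$ are bounded, so every term of \eqref{MainExp} with $a\neq0$ is $O(\sig_N^{-r-1})$ uniformly in $k$, and can be dropped. \qed

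\section{Characterization of the classical expansions.}\label{ScClassical}
Lemma \ref{LmKey} has one more consequence. For $t\in\cR$ the quotient $F_t(z)/F_0(z)=\sum_j\gamma_j(t)z^j$ is holomorphic and bounded by $e^{-M_N/(2K^2)}$ in the whole disc $|z|\leq\del\sig_N$. Hence
\begin{equation}\label{Gamma}
|\gamma_j(t)|\leq\frac{e^{-M_N/(2K^2)}}{(\del\sig_N)^{j}},\qquad
c_j(t)=\gamma_j(t)+\sum_{l<j}\gamma_l(t)c_{j-l}(0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThChar}]
Call a sequence \emph{negligible} if it is $o(\sig_N^{1-r})$. Since $H_0,\dots,H_{r-1}$ form a basis of the polynomials of degree less than $r$, the condition of the theorem says that $c_j(t)$ is negligible for $t\in\cR$ and $j<r$.

Assume this condition. By \eqref{Cauchy} each $c_j(0)$ is bounded, so the identity in \eqref{Gamma} and induction on $j$ show that $\gamma_j(t)$ is negligible for $j<r$. For $j\geq r$ it is negligible by the inequality in \eqref{Gamma}. Using the identity again, $c_j(t)$ is negligible for every $j$ and every $t\in\cR$. Now \eqref{GC} gives \eqref{EdgeDef} with $P_{b,N}=P_{0,b,N}$.

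The converse is a uniqueness statement, as in \cite[Lemma 5.1]{DH}. Subtracting \eqref{EdgeDef} from \eqref{GC}, we get
\[
\sum_{t\in\cR_0}e^{-itk}Q_{t,N}(k_N)=o(\sig_N^{1-r})\quad\text{uniformly for }|k_N|\leq1.
\]
Here the $Q_{t,N}$ are polynomials of degree less than some fixed $d$, and $Q_{t,N}=\sum_{j<3r}c_j(t)H_j$ for $t\in\cR$. Restrict $k$ to a residue class $\nu$ modulo $J$. The corresponding points $k_N$ form a progression with step $J/\sig_N\to0$, so for large $N$ we can choose $d$ of them in $[-1,1]$ at mutual distances at least $1/d$. Lagrange interpolation at these points shows that $\sum_te^{-it\nu}Q_{t,N}$ has negligible coefficients. Multiplying by $e^{it'\nu}$ and averaging over $\nu$ isolates $Q_{t',N}$. Thus $c_j(t')$ is negligible for all $t'\in\cR$ and $j<3r$.
\end{proof}

\begin{remark}
The degree in Theorem \ref{ThMain} can be lowered to the classical value $3b-3$. By \eqref{Cubic} and Cauchy's estimates, the coefficient of $w^j$ in $\bbE e^{Y_n}-1$ vanishes for $j<3$ and is $O(v_n)$ for $j\geq3$. Multiplying out the product over $n$ gives $\sig_N^jc_j(0)=O(V_N^{\lfloor j/3\rfloor})$, whence $c_j(0)=O(\sig_N^{-\lceil j/3\rceil})$. By \eqref{Gamma}, the same bound holds for $t\in\cR$ with the factor $e^{-M_N/(2K^2)}$. So we may instead collect in $P_{a,b,N}$ the indices $j$ with $\lceil j/3\rceil=b-1$. For resonant $t_a$ the polynomial $P_{a,1,N}$ is then the constant $\Phi_N(t_a)$, in agreement with \cite[Section 6]{DH}.
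\end{remark}

\section{An example.}
\begin{example}\label{ExSharp}
We adapt \cite[Example 10.3]{DH}, which treats $K=1$. Fix $r\geq2$, and let $\theta=(r-1)K^2/\pi^2$ and $q_n=\min(1/3,\theta/n)$. Let $X_n$ equal $K-1$ with probability $q_n$, and each of $\pm K$ with probability $(1-q_n)/2$.

The values $K-1$ and $K$ are distinct modulo every $m\geq2$, so the $n$-th summand in \eqref{DefM} is at least $q_n$, with equality for $m=2$. Since $V_N\sim K^2N$, we get $M_N\sim\theta\ln V_N$. At the resonant point $\pi/K$,
\[
|\phi_n(\pi/K)|^2=1-2q_n(1-q_n)\big(1-\cos(\pi/K)\big)>0.
\]
Hence $|\Phi_N(\pi/K)|$ is of exact order $N^{-\alpha}$, where
\[
\alpha=\theta\big(1-\cos(\pi/K)\big)\leq\frac{\theta\pi^2}{2K^2}=\frac{r-1}2.
\]
By Theorem \ref{ThChar} with $\ell=0$, the expansion \eqref{EdgeDef} fails. So the constant $rK^2$ in Theorem \ref{ThProkh} cannot be replaced by any number smaller than $(r-1)K^2/\pi^2$.
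\end{example}

\section{Extension to triangular arrays}
Sections \ref{ScChar} and \ref{ScProof} deal with one value of $N$ at a time, and their constants depend only on $K$ and on the order of the expansion. Section \ref{ScClassical} uses in addition only that $\sig_N\to\infty$. Consequently Theorems \ref{ThProkh}, \ref{ThChar} and \ref{ThMain} hold, with the same proofs, for row sums $S_N=\sum_{n=1}^{L_N}X_n^{(N)}$ of independent variables with values in $\bbZ\cap[-K,K]$, provided that $V_N\to\infty$. The sum in \eqref{DefM} is then taken over the $N$-th row. In particular this recovers \cite[Theorem 11.1]{DH}.

\end{document}
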